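\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\hil{\mathcal H}
\newcommand\hilk{\mathcal K}
\newcommand\bh{\mathcal B(\mathcal H)}
\newcommand\bk{\mathcal B(\mathcal K)}
\newcommand\M{{\mathcal M}}
\newcommand\osd{{\mathcal D}}
\newcommand\ose{{\mathcal E}}
\newcommand\osl{{\mathcal L}}
\newcommand\osn{{\mathcal N}}
\newcommand\osq{{\mathcal Q}}
\newcommand\osr{{\mathcal R}}
\newcommand\oss{{\mathcal S}}
\newcommand\ost{{\mathcal T}}
\newcommand\osw{{\mathcal W}}
\newcommand\osx{{\mathcal X}}
\newcommand\kj{{\mathcal J}}
\newcommand\csta{{\mathcal A}}
\newcommand\cstb{{\mathcal B}}
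\newcommand\cstar{{\rm C}^*}
\newcommand\cstaru{{\rm C}_{\rm u}^*}
\newcommand\omin{\otimes_{\rm min}}
\newcommand\omax{\otimes_{\rm max}}
\newcommand\oc{\otimes_{\rm c}}
\newcommand\spn{\operatorname{Span}}
\newcommand\diag{\operatorname{diag}}

\title[Commuting and Maximal Tensor Products]{Commuting and Maximal Tensor Products
of Operator Systems, with Applications to Quotients of Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the commuting and maximal tensor products of two operator systems coincide
if and only if one of the two has a von Neumann algebra as its bidual. In particular,
finite-dimensional operator systems satisfy $\oss\omin\ost=\oss\omax\ost$ only when
$\oss$ or $\ost$ is a C$^*$-algebra.

We use this to determine the operator systems with the property $(\mathfrak W_n)$ of
Farenick and Paulsen. For $n=2$ they are those whose bidual is a von Neumann algebra, and
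for each $n\geq3$ they are those with the weak expectation property. We also answer two
questions of Kavruk, and exhibit a three-dimensional subsystem of $\M_3$ that detects
nuclearity, and whose dual detects the weak expectation property, among all operator
systems. Neither the dimension nor the matrix size can be reduced.
\end{abstract}

\maketitle

\section*{Introduction}

Farenick and Paulsen \cite{FP} derived Kirchberg's identity
$\cstar(\mathbb F_\infty)\omin\bh=\cstar(\mathbb F_\infty)\omax\bh$ from a study of the
operator systems $\osw_n=\M_n/\kj_n$, where $\kj_n$ consists of the diagonal matrices of
trace zero. Their central result \cite[Theorem 3.1]{FP} concerns a lifting condition on an
operator system $\oss$, called property $(\mathfrak W_n)$. They show that it amounts to the
equality $\osw_n\omin\oss=\osw_n\omax\oss$, that it holds for $\bh$ and for nuclear operator
systems, and that it implies
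$\cstar(\mathbb F_{n-1})\omin\oss=\cstar(\mathbb F_{n-1})\omax\oss$. They also show that a
unital C$^*$-algebra has the weak expectation property (WEP) exactly when it has a
tridiagonal variant $(\mathfrak S_n)$ of this property for every $n$ \cite[Theorem 6.2]{FP}.

For C$^*$-algebras, later work reduced the test for WEP to a single operator system of
small dimension \cite{FKP,FKPT2,Kav-Riesz}, and Kavruk \cite{Kav-NP} showed that the duals
of such systems detect nuclearity. The smallest of these examples have dimension four.
Building on work of Scherer \cite{Scherer}, Harris \cite{Harris} has recently found a
three-dimensional operator system that detects nuclearity of C$^*$-algebras. It is not
exact, and so lies in no matrix algebra.

Less has been known for general operator systems. Lupini \cite{Lupini} characterised WEP by
a matricial Riesz separation property. Kavruk \cite{Kav-WRI} characterised WEP by testing
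against all quotients of matrix algebras by null subspaces, and nuclearity by testing
against all subsystems of matrix algebras. He asked whether the single system
$\ell^\infty_6/\mathbb C(1,1,1,-1,-1,-1)$ suffices for the first purpose, and whether its
dual suffices for the second. He settled the latter question for \emph{C$^*$-systems}, which
are the operator systems whose bidual is a C$^*$-algebra \cite{KW}. The difficulty in
general is that the known arguments use commuting representations, and hence do not
distinguish $\omax$ from the commuting tensor product $\oc$.

Our main result, Theorem \ref{main}, removes this difficulty. For arbitrary operator systems
$\oss$ and $\ost$,
\[
\oss\oc\ost=\oss\omax\ost\quad\Longleftrightarrow\quad
\oss\mbox{ or }\ost\mbox{ is a C$^*$-system.}
\]
The closest earlier result is that $\oss$ is a C$^*$-system if and only if the equality
holds for \emph{every} $\ost$. This is \cite[Theorem 2.3]{Kav-WRI}, where it is also credited
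to K.~H.~Han; see \cite{KS} for its meaning in noncommutative Choquet theory. Failure of the
equality had been verified for particular pairs, such as $\oss=\ost=\osw_2$ \cite{FKPT1}.
Theorem \ref{main} is a noncommutative counterpart of the theorem of Aubrun, Lami,
Palazuelos and Pl\'avala \cite{ALPP} that the minimal and maximal tensor products of two
finite-dimensional proper cones agree only if one of the cones is simplicial, a problem that
goes back to Namioka and Phelps \cite{NP} and to Barker. Our proof does not use their
theorem, and it needs no restriction on dimension.

Background is collected in \S\ref{S:review}, and the main theorem is proved in
\S\ref{S:main}. In \S\ref{S:wild} we show that several quotients of matrix algebras,
including a three-dimensional quotient of $\M_3$, have enough maximal representations to
encode every finitely generated C$^*$-algebra. In \S\ref{S:tests} we deduce that these
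quotients detect WEP, and their duals nuclearity, among all operator systems. This answers
Kavruk's two questions and gives test systems of the least possible size. Finally, in
\S\ref{S:W} we prove that $(\mathfrak W_2)$ characterises C$^*$-systems, and that each of
$(\mathfrak W_n)$ and $(\mathfrak S_n)$, for any one $n\geq3$, characterises WEP.

\section{Tensor Products, Biduals, and Maximal Maps: A Review}\label{S:review}

All C$^*$-algebras and representations are unital. We write cp and ucp for completely
positive and unital completely positive. An equality between operator system tensor products
always refers to the cones at all matrix levels. We regard a vector $\xi\in\hil$ as an
operator $\mathbb C\to\hil$, so that $\eta\xi^*$ is a rank-one operator.

\subsection{Tensor products}
The universal C$^*$-algebra $\cstaru(\oss)$ is generated by $\oss$, and every ucp map
$\oss\to\bh$ extends to a representation of it \cite{KW}. We use the following facts from
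\cite{KPTT1}. The tensor products $\omin$, $\oc$ and $\omax$ are symmetric and functorial,
and the identity maps $\oss\omax\ost\to\oss\oc\ost\to\oss\omin\ost$ are ucp. The product
$\omin$ is spatial, $\omax$ is associative, and $\M_p\omax\oss=\M_p(\oss)$. A linear map
$F:\oss\omax\ost\to\bh$ is cp if and only if $[F(s_{ij}\otimes t_{kl})]\geq0$ whenever
$[s_{ij}]\geq0$ and $[t_{kl}]\geq0$. By \cite[Theorems 6.4 and 6.7]{KPTT1}, the inclusion
\begin{equation}\label{e:c}
\oss\oc\ost\subseteq\cstaru(\oss)\omax\cstaru(\ost)
\end{equation}
is a complete order injection, and $\csta\oc\ost=\csta\omax\ost$ for every C$^*$-algebra
$\csta$. An operator system $\oss$ is \emph{nuclear} if $\oss\omin\ost=\oss\omax\ost$ for
all $\ost$. Nuclear C$^*$-algebras have this property.

\subsection{Biduals}
If $\oss$ is an operator subsystem of a C$^*$-algebra $\csta$, then the operator system
$\oss^{**}$ is the weak$^*$ closure of $\oss$ in $\csta^{**}$. Each positive
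$x\in\oss^{**}$ is the weak$^*$ limit of a bounded net in $\oss_+$. Indeed, if $x\leq1$, one
applies Goldstine's theorem to $2x-1$ and takes real parts. By \cite[Lemma 6.5]{KPTT2}, the
inclusion
\begin{equation}\label{e:bidual}
\oss\omax\ost\subseteq\oss^{**}\omax\ost
\end{equation}
is a complete order injection.

\begin{definition}
An operator system $\oss$ is a \emph{C$^*$-system} if $\oss^{**}$ is unitally completely
order isomorphic to a C$^*$-algebra. It has \emph{WEP} if the inclusion $\oss\to\oss^{**}$
extends to a ucp map on the injective envelope $\mathcal I(\oss)$.
\end{definition}

If $\oss$ is a C$^*$-system, Sakai's theorem allows us to represent $\oss^{**}$ as a von
Neumann algebra $M\subseteq\bh$ so that the weak$^*$ and ultraweak topologies agree. Then
$\oss''=M$. The finite-dimensional C$^*$-systems are the finite-dimensional C$^*$-algebras.

\subsection{Maximal maps}
A ucp map $\phi:\oss\to\bh$ is \emph{maximal} if, whenever $\phi=V^*\psi(\cdot)V$ with
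$\psi$ ucp and $V$ an isometry, we have $\psi(s)V=V\phi(s)$ for all $s\in\oss$. Every ucp
map is a compression of a maximal one. This is the theorem of Dritschel and McCullough
\cite{DM}; see also \cite[\S2]{Arv}. If $\oss$ generates $\csta$ and $\pi$ is a
representation of $\csta$, then $\pi|_\oss$ is maximal if and only if $\pi$ is the only ucp
extension of $\pi|_\oss$ to $\csta$ \cite[\S2]{Arv}.

\begin{lemma}\label{max lemma}
Assume that $\oss$ generates $\csta$ and that $\pi:\csta\to\bh$ is a representation whose
restriction to $\oss$ is maximal.
\begin{enumerate}
\item If $\rho$ is a representation of $\csta$, $c>0$, and $V^*\rho(s)V=c\,\pi(s)$ for all
$s\in\oss$, then $\rho(a)V=V\pi(a)$ for all $a\in\csta$.
\item Every multiple of $\pi$ is maximal on $\oss$, and $\pi^{(2)}$ is maximal on
$\M_2(\oss)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $c^{-1/2}V$ is an isometry. The intertwining relation therefore holds on $\oss$, and
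hence on the closed algebra that $\oss$ generates. For multiples of $\pi$, apply the
definition of maximality to each summand. A ucp map on $\M_2(\csta)$ that agrees with
$\pi^{(2)}$ on $\M_2(\oss)$ has $\M_2\otimes1$ in its multiplicative domain. It therefore has
the form $\gamma^{(2)}$ for a ucp extension $\gamma$ of $\pi|_\oss$, and $\gamma=\pi$.
\end{proof}

\subsection{Quotients of matrix algebras}
For an operator subsystem $\osr\subseteq\M_n$, put
\[
\osr^\perp=\Big\{[a_{ij}]\in\M_n:\sum_{i,j}a_{ij}r_{ij}=0\mbox{ for all }[r_{ij}]\in\osr\Big\},
\qquad \osq(\osr)=\M_n/\osr^\perp .
\]
Since $\osr$ is spanned by positive matrices, $\osr^\perp$ is the kernel of a cp map. Thus
$\osq(\osr)$ is a quotient operator system, and its dual is $\osr$ \cite{FP,KPTT2}. Let
$e_{ij}$ be the image of the matrix unit $E_{ij}$. Passing to the Choi matrix
\[
C_\theta=\sum_{i,j}E_{ij}\otimes\theta(e_{ij})
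\]
identifies the linear maps $\theta:\osq(\osr)\to\bh$ with the elements of $\osr\otimes\bh$,
and $\theta$ is cp if and only if $C_\theta\geq0$. As $\osr^\perp$ contains no nonzero
positive matrix, \cite[Theorem 2.2]{Kav-WRI} gives the following.

\begin{proposition}\label{wep easy}
If $\oss$ has WEP, then $\osq(\osr)\omin\oss=\osq(\osr)\omax\oss$ for every operator
subsystem $\osr$ of a matrix algebra.
\end{proposition}

\section{Equality of the Commuting and Maximal Tensor Products}\label{S:main}

\begin{theorem}\label{main}
For operator systems $\oss$ and $\ost$, the following are equivalent:
\begin{enumerate}
\item $\oss\oc\ost=\oss\omax\ost$;
\item at least one of $\oss$ and $\ost$ is a C$^*$-system.
\end{enumerate}
\end{theorem}

The next statement is an immediate consequence. It strengthens the theorem of Han and
Paulsen \cite{HP} that finite-dimensional nuclear operator systems are C$^*$-algebras.

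\begin{corollary}\label{fd}
If $\ose$ is a finite-dimensional operator system that is not a C$^*$-algebra, and if
$\ose\omin\oss=\ose\omax\oss$, then $\oss$ is a C$^*$-system. In particular, the minimal and
maximal tensor products of two finite-dimensional operator systems coincide if and only if
one of the two is a C$^*$-algebra.
\end{corollary}

The proof of the theorem rests on two lemmas. The first gives two vectors that are linked by
the generated von Neumann algebra, but not by the operator system. It is related to the
theorem of Kennedy and Shamovich \cite{KS} that C$^*$-systems are characterised by the
uniqueness of maximal representing maps.

\begin{lemma}\label{vectors}
Assume that $\oss$ is not a C$^*$-system. Then there exist a representation
$\pi:\M_2(\cstaru(\oss))\to\bh$ that is maximal on $\M_2(\oss)$, a unit vector
$\zeta\in\hil$, and operators $v_1,v_2$ in the von Neumann algebra generated by $\pi$, such
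that
\begin{gather}
v_i^*v_j\zeta=\delta_{ij}\zeta\quad(i,j=1,2),\qquad v_1v_1^*+v_2v_2^*\leq1,\label{e:v}\\
\langle\pi(s)v_2\zeta,v_1\zeta\rangle=0\quad\mbox{for all }s\in\M_2(\oss).\label{e:orth}
\end{gather}
\end{lemma}

\begin{proof}
Let $\pi_u$ be the universal representation of $\csta=\cstaru(\oss)$. Dilate $\pi_u|_\oss$
to a maximal map, and extend this map to a representation $\pi_0:\csta\to\mathcal B(\hil_0)$.
Thus $\pi_u(s)=W^*\pi_0(s)W$ for some isometry $W$ and all $s\in\oss$. Replacing $\pi_0$ by
a countably infinite multiple, we may assume that every normal state of $M=\pi_0(\csta)''$
is a vector state.

Let $\bar\pi_u$ and $\bar\pi_0$ be the normal extensions to $\csta^{**}$. By weak$^*$
continuity, $\bar\pi_u(x)=W^*\bar\pi_0(x)W$ for all $x\in\oss^{**}$. Since $\bar\pi_u$ is
faithful, $\bar\pi_0$ restricts to a unital complete order injection of $\oss^{**}$ into
$M$. This restriction is a weak$^*$-continuous isometry, so its range is weak$^*$ closed by
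the Krein--\v Smulian theorem. The range is not all of $M$, because $\oss$ is not a
C$^*$-system. Hence some normal functional $g$ on $M$ of norm one vanishes on $\pi_0(\oss)$.

By polar decomposition, $g(x)=|g|(xu)$, where $u\in M$ is a partial isometry and $u^*u$ is
the support of the normal state $|g|$. Let the unit vector $\zeta_0$ implement $|g|$. Then
$u^*u\zeta_0=\zeta_0$ and $g(x)=\langle xu\zeta_0,\zeta_0\rangle$. Put
\[
\pi=\pi_0^{(2)},\qquad
\zeta=\begin{bmatrix}\zeta_0\\0\end{bmatrix},\qquad
v_1=\begin{bmatrix}u^*u&0\\0&0\end{bmatrix},\qquad
v_2=\begin{bmatrix}0&0\\u&0\end{bmatrix}.
\]
By Lemma \ref{max lemma}, $\pi$ is maximal on $\M_2(\oss)$. The relations \eqref{e:v} follow
by matrix multiplication. For $s=[s_{ij}]$, the left side of \eqref{e:orth} equals
$g(\pi_0(s_{12}))=0$.
\end{proof}

The second lemma supplies the cp map on the maximal tensor product that will fail to extend.

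\begin{lemma}\label{joint}
Let $\pi:\oss\to\bh$ and $\sigma:\ost\to\bk$ be ucp maps. Assume that $\xi_1,\xi_2\in\hil$
and $\eta_1,\eta_2\in\hilk$ are unit vectors such that
\[
\langle\pi(s)\xi_1,\xi_1\rangle=\langle\pi(s)\xi_2,\xi_2\rangle=:\omega(s)
\quad\mbox{and}\quad\langle\sigma(t)\eta_2,\eta_1\rangle=0
\]
for all $s\in\oss$ and $t\in\ost$. Put $\tau_k(t)=\langle\sigma(t)\eta_k,\eta_k\rangle$ and
$Z=\eta_1\xi_1^*+\eta_2\xi_2^*$. Then
\[
F(s\otimes t)=\begin{bmatrix}\omega(s)\sigma(t)&\sigma(t)Z\pi(s)\\
\pi(s)Z^*\sigma(t)&(\tau_1(t)+\tau_2(t))\pi(s)\end{bmatrix}
\]
defines a cp map $F:\oss\omax\ost\to\mathcal B(\hilk\oplus\hil)$.
\end{lemma}

\begin{proof}
Fix $[s_{ij}]\in\M_m(\oss)_+$. It suffices to prove that $t\mapsto[F(s_{ij}\otimes t)]_{i,j}$
is cp on $\ost$. Let $P=[\pi(s_{ij})]$ and $\Omega=[\omega(s_{ij})]$, and consider
\[
X_k=1_m\otimes\xi_k:\mathbb C^m\to\mathbb C^m\otimes\hil,\qquad
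Y_k=1_m\otimes\eta_k:\mathbb C^m\to\mathbb C^m\otimes\hilk .
\]
On $(\mathbb C^m\otimes\hilk)\oplus(\mathbb C^m\otimes\hil)$, the map in question is
\[
G(t)=\begin{bmatrix}\Omega\otimes\sigma(t)&(1_m\otimes\sigma(t))\sum_kY_kX_k^*P\\
\sum_kPX_kY_k^*(1_m\otimes\sigma(t))&(\tau_1(t)+\tau_2(t))P\end{bmatrix}.
\]
The hypothesis on the $\xi_k$ gives $X_k^*PX_k=\Omega$ for $k=1,2$. Hence there are partial
isometries $W_k$ with $P^{1/2}X_k=W_k\Omega^{1/2}$, and so
\[
Y_kX_k^*P=Y_k\Omega^{1/2}W_k^*P^{1/2}=(\Omega^{1/2}\otimes1)Y_kW_k^*P^{1/2}.
\]
Since $\ost$ is selfadjoint, the hypothesis on the $\eta_k$ gives
$Y_k^*(1_m\otimes\sigma(t))Y_l=\delta_{kl}\tau_k(t)1_m$. Therefore, with
\[
U=\begin{bmatrix}\Omega^{1/2}\otimes1&\ \sum_kY_kW_k^*P^{1/2}\end{bmatrix},
\]
we have
\[
G(t)=U^*(1_m\otimes\sigma(t))U+
\sum_{k=1}^2\tau_k(t)\begin{bmatrix}0&0\\0&P^{1/2}(1-W_kW_k^*)P^{1/2}\end{bmatrix}.
\]
Each of the three summands is a cp function of $t$.
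\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (2) $\Rightarrow$ (1) is known \cite[Theorem 2.3]{Kav-WRI}. If $\oss$ is a
C$^*$-system, then the map $\oss\oc\ost\to\oss^{**}\oc\ost=\oss^{**}\omax\ost$ is cp, and
\eqref{e:bidual} applies.

Now assume that (1) holds and that neither system is a C$^*$-system. Put
$\csta=\M_2(\cstaru(\oss))$ and $\cstb=\M_2(\cstaru(\ost))$. By (1) and \eqref{e:c}, we have a
complete order injection
\begin{equation}\label{e:incl}
\M_2(\oss)\omax\M_2(\ost)=\M_4(\oss\omax\ost)\subseteq\csta\omax\cstb .
\end{equation}
Lemma \ref{vectors} provides $(\pi,\hil,\zeta,v_1,v_2)$ for $\oss$ and
$(\sigma,\hilk,\zeta',w_1,w_2)$ for $\ost$. Define
\[
x_1=\frac{v_1+v_2}{\sqrt2},\qquad x_2=\frac{v_1-v_2}{\sqrt2},\qquad
\xi_k=x_k\zeta,\qquad\eta_k=w_k\zeta' .
\]
The pair $x_1,x_2$ again satisfies \eqref{e:v}, and the $\xi_k$ and $\eta_k$ are unit
vectors. By \eqref{e:orth}, for $s\in\M_2(\oss)$ and either value of $k$,
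\[
\langle\pi(s)\xi_k,\xi_k\rangle=
\tfrac12\langle\pi(s)v_1\zeta,v_1\zeta\rangle+\tfrac12\langle\pi(s)v_2\zeta,v_2\zeta\rangle .
\]
Also $\langle\sigma(t)\eta_2,\eta_1\rangle=0$ for $t\in\M_2(\ost)$. Thus Lemma \ref{joint}
yields a cp map $F$ on $\M_2(\oss)\omax\M_2(\ost)$.

By \eqref{e:incl} and Arveson's extension theorem, $F$ extends to a cp map on
$\csta\omax\cstb$. Write the extension in Stinespring form as $V^*\rho(\cdot)V$, where
$V=[V_1\ V_2]:\hilk\oplus\hil\to\hil_\rho$. The definition of $F$ shows that
\[
V_1^*\rho(1\otimes t)V_1=\sigma(t),\qquad V_2^*\rho(s\otimes1)V_2=2\pi(s),\qquad V_1^*V_2=Z
\]
for $s\in\M_2(\oss)$ and $t\in\M_2(\ost)$. In particular, $\|V_1\|=1$ and $\|V_2\|=\sqrt2$.
By Lemma \ref{max lemma}(1), we have $V_1^*\rho(1\otimes b)=\sigma(b)V_1^*$ and
$\rho(a\otimes1)V_2=V_2\pi(a)$ for all $a\in\csta$ and $b\in\cstb$. Consequently,
\[
V_1^*\rho(a\otimes b)V_2=V_1^*\rho(1\otimes b)\rho(a\otimes1)V_2=\sigma(b)Z\pi(a).
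\]

If $a_1a_1^*+a_2a_2^*\leq1$ in $\csta$ and $b_1^*b_1+b_2^*b_2\leq1$ in $\cstb$, then
$\sum_i(a_i\otimes1)(1\otimes b_i)$ is the product of a contractive row and a contractive
column over $\csta\omax\cstb$. Hence
\begin{equation}\label{e:bound}
\big\|\sigma(b_1)Z\pi(a_1)+\sigma(b_2)Z\pi(a_2)\big\|\leq\sqrt2 .
\end{equation}
By the Kaplansky density theorem, applied to $2\times2$ matrices, the contractive row
$(x_1,x_2)$ is a strong limit of rows $(\pi(a_1),\pi(a_2))$ of this kind. Likewise, the
contractive column with entries $w_1^*,w_2^*$ is a strong limit of columns with entries
$\sigma(b_1),\sigma(b_2)$ of this kind. Taking the two limits in turn in \eqref{e:bound}
gives $\|\sum_iw_i^*Zx_i\|\leq\sqrt2$. However, by \eqref{e:v},
\[
\sum_{i=1}^2w_i^*Zx_i=\sum_{i,k=1}^2(w_i^*w_k\zeta')(x_i^*x_k\zeta)^*=2\,\zeta'\zeta^*,
\]
which has norm $2$. This contradiction proves (2).
\end{proof}

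\begin{remark}
The higher matrix levels are needed in Theorem \ref{main}. Let $\osr\subset\M_2$ be the
system of symmetric matrices. Its state space is a disc, so it is not a C$^*$-algebra. A
positive element of $\osr\omin\osr$ is fixed by both partial transposes, and so it is a sum
of tensor products of positive $2\times2$ matrices \cite{HHH}. Averaging each factor with its
transpose shows that it is positive in $\osr\omax\osr$.
\end{remark}

\section{Wild Quotients of Matrix Algebras}\label{S:wild}

Corollary \ref{fd} reduces our problems to the case of C$^*$-systems. To treat that case we
need test systems with many maximal maps.

\begin{definition}
An operator system $\ose$ is \emph{wild} if, for every Hilbert space $\hil$ and every
finitely generated unital C$^*$-subalgebra $\cstb\subseteq\bh$, there exist $N\in\mathbb N$
and a maximal ucp map $\theta:\ose\to\M_N(\bh)$ whose range generates the C$^*$-algebra
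$\M_N(\cstb)$.
\end{definition}

We consider the following operator systems of matrices:
\begin{align*}
\ose_n&=\{[a_{ij}]\in\M_n:a_{11}=\dots=a_{nn}\},\\
\osn&=\{\diag(a_1,\dots,a_6)\in\M_6:a_1+a_2+a_3=a_4+a_5+a_6\},\\
\osl&=\left\{\begin{bmatrix}a&b&c\\b&a&0\\c&0&a\end{bmatrix}:a,b,c\in\mathbb C\right\}.
\end{align*}

The quotient $\osq(\ose_n)$ is $\osw_n=\M_n/\kj_n$. Let $w_1=1$ and let $w_2,\dots,w_n$ be
the canonical generators of $\cstar(\mathbb F_{n-1})$. By \cite[Theorem 2.4]{FP}, the map
$e_{ij}\mapsto\frac1nw_iw_j^*$ identifies $\osw_n$ with $\spn\{w_iw_j^*\}$. The unitaries
$u_i=w_iw_{i+1}^*$ are again free generators, and we put
$\oss_{n-1}=\spn\{1,u_i,u_i^*:1\leq i\leq n-1\}$.

The system $\osn$ is the Namioka--Phelps test system of \cite{Kav-NP,Kav-WRI}, where it is
denoted by $\osw_6$. The inclusion of the diagonal matrices and the expectation onto them
identify $\osq(\osn)$ with $\ell^\infty_6/\mathbb C(1,1,1,-1,-1,-1)$.

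Finally, $\osd=\osq(\osl)$ has the selfadjoint basis $1$, $x=3e_{12}$, $y=3e_{13}$. The
unital map with $x\mapsto X$ and $y\mapsto Y$ has Choi matrix
\[
\frac13\begin{bmatrix}1&X&Y\\X&1&0\\Y&0&1\end{bmatrix}.
\]
It is therefore cp if and only if $X$ and $Y$ are selfadjoint and $X^2+Y^2\leq1$. The set of
such pairs of matrices is known as the wild disk \cite{EHKM}, which suggests our terminology.

\begin{theorem}\label{wild}
The operator systems $\oss_2$, $\osw_n$ $(n\geq3)$, $\osq(\osn)$, and $\osd$ are wild.
\end{theorem}

The first three cases use familiar devices. The idea of encoding a C$^*$-algebra in two
selfadjoint matrices with the unique extension property is due to Scherer \cite{Scherer} and
Harris \cite{Harris}. Their three-dimensional systems depend on the algebra being encoded,
whereas here the one system $\osd$ must serve for all algebras.

\begin{proof}
If $\cstb$ is generated by $1$ and selfadjoint elements $h_1,\dots,h_k$, then $\M_k(\cstb)$
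is generated by the identity and the two selfadjoint matrices
\[
\diag(1,\dots,k),\qquad\diag(h_1,\dots,h_k)+\sum_{i<k}(E_{i,i+1}+E_{i+1,i})\otimes1 .
\]
After translating and rescaling, we may therefore assume that
$\cstb=\cstar(a,b)\subseteq\bh$, where $a$ and $b$ are positive and invertible and have norm
at most $\delta$. Here $\delta\in(0,\frac12]$ may be taken as small as we please.

We shall use the elementary fact that if $T$ is a contraction, $V$ is an isometry, and
$V^*TV=U$ is unitary, then $TV=VU$. Applying it to $2T-1$ gives the same conclusion when
$0\leq T\leq1$ and $U$ is a projection.

\smallskip\noindent\emph{The systems $\oss_2$ and $\osw_n$.}
Represent the free group by sending two generators to $e^{ia}$ and $e^{ib}$, and any others
to $1$. The restriction to the operator system has range generating $\cstb$. It is maximal
because the system is spanned by unitaries that are mapped to unitaries.

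\smallskip\noindent\emph{The system $\osq(\osn)$.}
The ucp maps $\theta$ on $\osq(\osn)$ correspond to pairs of triples $(p_i)$, $(q_i)$ of
positive operators with $\sum p_i=\sum q_i=1$, by way of $\theta(2e_{ii})=p_i$ and
$\theta(2e_{i+3,i+3})=q_i$. If all six operators are projections, then $\theta$ is maximal.
Let $c_1=a$, $c_2=b$, and $c_3=(1-a^2-b^2)^{1/2}$. In $\M_3(\cstb)$ take the projections
\[
p_i=E_{ii}\otimes1,\qquad q_1=[c_ic_j]_{i,j},\qquad q_2=1-q_1,\qquad q_3=0 .
\]
The C$^*$-algebra that they generate contains each $E_{ij}\otimes c_ic_j$. As the $c_i$ are
positive and invertible, it contains $E_{ii}\otimes c_i^{\pm1}$, and hence $E_{ij}\otimes1$.
It is therefore $\M_3(\cstb)$.

\smallskip\noindent\emph{The system $\osd$.}
Define $J:\hil\to\hil^3$ by $J\xi=(\xi,\xi,\xi)$. For small $\delta$ we may put
\[
X=\diag(-\tfrac35,\tfrac35,a),\qquad P=JbJ^*,\qquad Y=(1-X^2-P)^{1/2}.
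\]
Then $1-X^2-Y^2=P\geq0$, so $(X,Y)$ defines a ucp map $\theta:\osd\to\M_3(\cstb)$. The
C$^*$-algebra generated by its range contains the spectral projections $E_{ii}\otimes1$ of
$X$, the element $E_{33}\otimes a$, and the corners $E_{ij}\otimes b$ of $P$. As $b$ is
invertible, this algebra is $\M_3(\cstb)$.

As $\delta\to0$, the operator $G=[\,J\ \ XJ\ \ YJ\,]$ on $\hil^3$ tends in norm, uniformly in
$a$ and $b$, to the scalar matrix
\[
\begin{bmatrix}1&-3/5&4/5\\1&3/5&4/5\\1&0&1\end{bmatrix},
\]
whose determinant is $6/25$. Fix $\delta$ so small that $G$ is invertible. To see that
$\theta$ is maximal, consider selfadjoint dilations
\[
\tilde X=\begin{bmatrix}X&B\\B^*&X'\end{bmatrix},\qquad
\tilde Y=\begin{bmatrix}Y&C\\C^*&Y'\end{bmatrix},\qquad
\Delta=1-\tilde X^2-\tilde Y^2\geq0 .
\]
The $(1,1)$-entry of $\Delta$ is $P-BB^*-CC^*$. If $\xi\in\ker J^*$, then $P\xi=0$, so
positivity forces $B^*\xi=C^*\xi=0$ and then $\Delta(\xi\oplus0)=0$. The second coordinate of
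this last equation reads $(B^*X+C^*Y)\xi=0$. Thus the ranges of $B$, $C$, and $XB+YC$ lie in
$(\ker J^*)^\perp=J\hil$. Write $B=JB_0$, $C=JC_0$, and $XB+YC=-JA_0$. Then
\[
JA_0+XJB_0+YJC_0=0 .
\]
Since $G$ is invertible, $B_0=C_0=0$. Hence $B=C=0$, as required.
\end{proof}

Wildness is used through the next lemma. Its proof adapts the multiplicative domain argument
of Pisier \cite{Pisier}, which also underlies \cite[Theorem 3.1(4)]{FP}.

\begin{lemma}\label{expect}
Let $\ose$ be wild and let $\osx\subseteq\bh$ be an operator subsystem. Assume that, for
every $N$ and every ucp map $\theta:\ose\to\M_N(\osx')$, the map
\[
\hat\theta:\ose\omin\osx\to\M_N(\bh),\qquad\hat\theta(e\otimes z)=\theta(e)(1_N\otimes z),
\]
is cp. Then there is a ucp map $\gamma:\bh\to\osx''$ that fixes each element of $\osx$.
\end{lemma}

\begin{proof}
Let $\cstb$ be a finitely generated unital C$^*$-subalgebra of $\osx'$, and choose $\theta$
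as in the definition of wildness. It extends to a surjective homomorphism
$\pi:\cstaru(\ose)\to\M_N(\cstb)$. By Arveson's theorem, $\hat\theta$ extends to a ucp map
\[
\Gamma:\cstaru(\ose)\omin\bh\to\M_N(\bh).
\]
Maximality of $\theta$ gives $\Gamma(a\otimes1)=\pi(a)$, so $\cstaru(\ose)\otimes1$ lies in
the multiplicative domain of $\Gamma$. Hence $\Gamma(1\otimes z)$ commutes with $\M_N(\cstb)$
for every $z\in\bh$. That is, $\Gamma(1\otimes z)=1_N\otimes\gamma_\cstb(z)$ for a ucp map
$\gamma_\cstb:\bh\to\cstb'$ that fixes $\osx$.

The algebras $\cstb$ are directed by inclusion and their union is $\osx'$. Any
point-weak$^*$ cluster point $\gamma$ of the net $(\gamma_\cstb)$ fixes $\osx$ and takes its
values in $\bigcap_\cstb\cstb'=\osx''$.
\end{proof}

\begin{corollary}\label{wild wep}
If $\ose$ is wild, $\oss$ is a C$^*$-system, and $\ose\omin\oss=\ose\oc\oss$, then $\oss$
has WEP.
\end{corollary}

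\begin{proof}
Represent $\oss^{**}$ as a von Neumann algebra on $\hil$ and take $\osx=\oss$. Each
$\hat\theta$ is cp on $\ose\oc\oss=\ose\omin\oss$. The lemma gives a ucp map
$\bh\to\oss''=\oss^{**}$ that fixes $\oss$. Compose it with a ucp extension
$\mathcal I(\oss)\to\bh$ of the inclusion of $\oss$.
\end{proof}

\section{Tests for Nuclearity and the Weak Expectation Property}\label{S:tests}

\begin{theorem}\label{tests}
Let $\osr\subseteq\M_n$ be an operator subsystem for which $\osq=\osq(\osr)$ is wild. For
every operator system $\oss$:
\begin{enumerate}
\item $\oss$ has WEP if and only if $\osq\omin\oss=\osq\omax\oss$;
\item $\oss$ is nuclear if and only if $\osr\omin\oss=\osr\omax\oss$.
\end{enumerate}
In particular, both statements hold for $\osr=\osl$, for $\osr=\osn$, and for $\osr=\ose_n$
with $n\geq3$.
\end{theorem}

The case $\osr=\osn$ gives affirmative answers to the question on WEP that follows
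Theorem 2.2 of \cite{Kav-WRI}, and to the question on nuclearity that opens \S3 of that
paper. We first prove (2) for C$^*$-systems. For $\osr=\osn$, this step is
\cite[Theorem 3.1]{Kav-WRI}.

\begin{proposition}\label{nuc}
With $\osr$ as in Theorem \ref{tests}, every C$^*$-system $\oss$ that satisfies
$\osr\omin\oss=\osr\omax\oss$ is nuclear.
\end{proposition}

\begin{proof}
Represent $\oss^{**}$ as a von Neumann algebra $M\subseteq\bh$. We verify the hypothesis of
Lemma \ref{expect} for $\ose=\osq$ and $\osx=M'$.

Let $\theta:\osq\to\M_N(M)$ be ucp. Its Choi matrix is a positive element of
$\osr\omin\M_N(\oss^{**})$, which is the bidual of the operator system
$\osr\omin\M_N(\oss)\subseteq\M_{nN}(\oss)$. Thus $C_\theta$ lies in the weak$^*$ closure of
the cone $\M_N(\osr\omin\oss)_+=\M_N(\osr\omax\oss)_+$. By the definition of $\omax$, it lies
in the weak$^*$ closure of the set of elements
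\[
\alpha(P\otimes Q)\alpha^*,\qquad
P\in\M_k(\osr)_+,\quad Q\in\M_m(\oss)_+,\quad\alpha\in\M_{N,km}.
\]
Here $P$ is the Choi matrix of a cp map $\phi:\osq\to\M_k$, and $\alpha(P\otimes Q)\alpha^*$
is the Choi matrix of $\theta_0=\psi\circ\phi$, where $\psi:\M_k\to\M_N(M)$ is the cp map
$\psi(A)=\alpha(A\otimes Q)\alpha^*$. The map $\hat\theta_0$ is a composition of cp maps
\[
\osq\omin M'\longrightarrow\M_k\omin M'=\M_k\oc M'\longrightarrow\M_N(\bh).
\]
As $\hat\theta$ is a point-weak$^*$ limit of such maps, it is cp.

Lemma \ref{expect} now gives a ucp projection of $\bh$ onto $M'$. Hence $M'$ is injective,
and so is $M$. Injective von Neumann algebras are semidiscrete \cite[\S9.3]{BO}. Thus there
are ucp maps $\phi_\lambda:M\to M$, each factoring by ucp maps through a matrix algebra, that
converge point-weak$^*$ to the identity.

The passage from here to nuclearity is known (see \cite{Kir,HP}), and we include it for
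completeness. Let $\ost$ be an operator system, $u\in(\oss\omin\ost)_+$, and $f$ a state of
$\oss\omax\ost$. Extend $f$ to a functional $\bar f$ on $M\otimes\ost$ that is weak$^*$
continuous in the first variable. Since $\M_k(\oss)_+$ is weak$^*$ dense in $\M_k(M)_+$ for
all $k$, the functional $\bar f$ is positive on $M\omax\ost$. Each
$(\phi_\lambda\otimes{\rm id})(u)$ is positive in $M\omax\ost$, and so
\[
f(u)=\lim_\lambda\bar f\big((\phi_\lambda\otimes{\rm id})(u)\big)\geq0 .
\]
Hence $u\in(\oss\omax\ost)_+$. Replacing $\ost$ by $\M_p(\ost)$ deals with the other matrix
levels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tests}]
The two ``only if'' assertions follow from Proposition \ref{wep easy} and from the definition
of nuclearity. When $\oss$ is a C$^*$-system, the converses follow from Corollary
\ref{wild wep} and Proposition \ref{nuc}.

It follows that neither $\osq$ nor $\osr$ is a C$^*$-algebra. Otherwise, being
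finite-dimensional, it would be nuclear, and then every C$^*$-algebra would have WEP, which
is false. By Corollary \ref{fd}, each of the two tensor equalities therefore forces $\oss$ to
be a C$^*$-system. This proves the converses in general. The last assertion follows from
Theorem \ref{wild}.
\end{proof}

\section{Operator Systems with Property $(\mathfrak W_n)$}\label{S:W}

We recall the two properties from \cite{FP}, with the scalar factors in the first absorbed
into the coefficients. Put $u_0=1$ and $u_{-i}=u_i^*$.

\begin{definition}
Let $n\geq2$. An operator system $\oss$ has \emph{property $(\mathfrak W_n)$} if, for all
$p\in\mathbb N$, all $\varepsilon>0$, and every positive element
\[
1\otimes S_0+\sum_{i\neq j}w_iw_j^*\otimes S_{ij}\ \in\ \cstar(\mathbb F_{n-1})\omin\M_p(\oss),
\]
there is a positive $[R_{ij}]\in\M_n(\M_p(\oss))$ with $R_{ij}=S_{ij}$ for $i\neq j$ and
$\sum_iR_{ii}=S_0+\varepsilon1$. It has \emph{property $(\mathfrak S_n)$} if this holds
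whenever $S_{ij}=0$ for $|i-j|\geq2$, that is, for positive elements of the form
$\sum_{|i|<n}u_i\otimes S_i$. Properties $(\mathfrak W)$ and $(\mathfrak S)$ require the
respective condition for all $n$.
\end{definition}

\begin{theorem}\label{W}
Let $\oss$ be an operator system. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $\oss$ has property $(\mathfrak W_2)$, which is the same as $(\mathfrak S_2)$;
\item[(b)] $\oss$ is a C$^*$-system.
\end{enumerate}
For each fixed $n\geq3$, the following statements are also equivalent:
\begin{enumerate}
\item $\oss$ has property $(\mathfrak W_n)$;
\item $\oss$ has property $(\mathfrak S_n)$;
\item $\oss$ has WEP.
\end{enumerate}
In particular, each of $(\mathfrak W)$ and $(\mathfrak S)$ is equivalent to WEP.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.1(1)]{FP}, property $(\mathfrak W_n)$ holds if and only if
$\osw_n\omin\oss=\osw_n\omax\oss$. The system
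$\osw_2=\spn\{1,z,\bar z\}\subset C(\mathbb T)$ is not a C$^*$-algebra, since its state space
is a disc. Thus (a) implies (b) by Corollary \ref{fd}.

For the converse we recall why $\osw_2\omin\oss=\osw_2\oc\oss$ for every $\oss$ (see
\cite{FKPT1}). By \eqref{e:c}, it suffices to consider ucp maps $\phi$ on $\osw_2$ and $\psi$
on $\oss$ with commuting ranges. The Halmos unitary dilation of the contraction $\phi(z)$ has
entries in $\cstar(1,\phi(z))$, and so it commutes with the range of $\psi\oplus\psi$.
Hence the product map $\phi\cdot\psi$ is a compression of the restriction of a cp map on
$C(\mathbb T)\oc\oss=C(\mathbb T)\omin\oss$. This proves the equality, and (b) then implies
(a) by Theorem \ref{main}.

Now let $n\geq3$. Proposition \ref{wep easy} gives (3) $\Rightarrow$ (1), and
(1) $\Rightarrow$ (2) is immediate from the definition.

Assume (2). Then $(\mathfrak S_k)$ holds for $2\leq k\leq n$. To see this, apply
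$(\mathfrak S_n)$ with $S_i=0$ for $|i|\geq k$, keep the upper left $k\times k$ corner of
$[R_{ij}]$, and add the remaining diagonal entries to $R_{kk}$. The case $k=2$ shows that
$\oss$ is a C$^*$-system.

Next take $k=3$. If $h\in\M_p(\oss_2\omin\oss)_+$ and $\varepsilon>0$, then the matrix
$R=[R_{ij}]$ given by $(\mathfrak S_3)$ is positive in $\M_p(\ost_3\omin\oss)$, where
$\ost_3\subset\M_3$ is the system of tridiagonal matrices. By \cite[Proposition 4.1]{FP},
$\ost_3\omin\oss=\ost_3\oc\oss$. The map $\ost_3\to\oss_2$ given by $E_{ij}\mapsto w_iw_j^*$
is cp, and its tensor product with the identity carries $R$ to $h+\varepsilon1$. Hence
$h+\varepsilon1$ is positive in $\M_p(\oss_2\oc\oss)$ for every $\varepsilon>0$, and so
$\oss_2\omin\oss=\oss_2\oc\oss$. As $\oss_2$ is wild, Corollary \ref{wild wep} gives (3).
\end{proof}

Written out, the first equivalence says that Ando's theorem on the numerical radius
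\cite{Ando}, in the following approximate form, holds precisely in C$^*$-systems.

\begin{corollary}
An operator system $\oss$ is a C$^*$-system if and only if, for all $p\in\mathbb N$, all
$\varepsilon>0$, and all $a,b\in\M_p(\oss)$ with $a+zb+\bar zb^*\geq0$ for every
$z\in\mathbb T$, there exists $c\in\M_p(\oss)$ such that
\[
\begin{bmatrix}c&b\\b^*&a+\varepsilon1-c\end{bmatrix}\geq0 .
\]
\end{corollary}

We can now confirm that $\osl$ and $\osd$ are as small as possible.

\begin{proposition}
Let $\ose$ be an operator system of dimension at most two, or let $\ose$ be $\osr$ or
$\osq(\osr)$ for an operator subsystem $\osr\subseteq\M_2$. Then
$\ose\omin\csta=\ose\omax\csta$ for every C$^*$-algebra $\csta$. Thus $\ose$ detects neither
WEP nor nuclearity.
\end{proposition}

\begin{proof}
The only operator systems of dimension at most two are $\mathbb C$ and $\mathbb C^2$, and
these are nuclear, as is $\M_2$. A three-dimensional subsystem of $\M_2$ is the annihilator
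of a selfadjoint matrix of trace zero, and so it is unitarily equivalent to $\ose_2$. The
case of $\osq(\ose_2)=\osw_2$ is covered by Theorem \ref{W}.

For $\ose_2$ itself, it suffices to show that a positive invertible matrix
$\left[\begin{smallmatrix}a&b\\b^*&a\end{smallmatrix}\right]$ over an arbitrary C$^*$-algebra
$\csta$ is positive in $\ose_2\omax\csta$. Conjugating by $a^{-1/2}$, we may assume that
$a=1$ and $\|b\|\leq1$. By the Russo--Dye theorem we may further assume that $b$ is unitary.
Then $\cstar(b)$ is commutative, hence nuclear, and the claim follows from the functoriality
of $\omax$.
\end{proof}

\begin{remark}
The implication in \cite[Theorem 3.1(4)]{FP} cannot be reversed. The system $\ost_3$
satisfies $\csta\omin\ost_3=\csta\omax\ost_3$ for every C$^*$-algebra $\csta$. It is not
nuclear \cite{KPTT1}, and so it is not a C$^*$-algebra. By Theorem \ref{W}, it has none of
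the properties $(\mathfrak W_n)$.
\end{remark}

\begin{remark}
For $\osq=\osq(\osr)$, we have determined the operator systems $\oss$ with
$\osq\omin\oss=\osq\omax\oss$ in three cases. If $\osq$ is a C$^*$-algebra, every $\oss$
qualifies. If $\osq$ is (min,c)-nuclear but not a C$^*$-algebra, exactly the C$^*$-systems
qualify. If $\osq$ is wild, exactly the systems with WEP qualify. We do not know whether
these cases are exhaustive. For the operator systems of graphs, (min,c)-nuclearity has
recently been classified by Dor-On and Russell \cite{DR}.
\end{remark}

\end{document}
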